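\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\s}{\textnormal{\textsf{s}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dil}{dil}

\begin{document}
\title[Self-similar curves and looking down]{Self-similar curves show that products of snowflaked lines are not minimal for looking down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Joseph and Rajala that a product of Euclidean lines, at least one of them snowflaked, is not minimal for looking down.

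We replace each of the most snowflaked lines by a planar self-similar curve of Peano type. The product looks down on the resulting space through the parametrization of the curve. Since the curve is rectifiably connected, a covering argument shows that every Lipschitz map in the opposite direction has null image.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

David and Semmes \cite{DS} compare roughly self-similar metric spaces, called BPI spaces, by means of Lipschitz maps. One such space looks down on another of the same dimension if a closed subset of the first has a Lipschitz image of positive measure in the second (precise definitions are in Section~\ref{sec:prelim}). Their Problem~11.17 concerns the minimality, for this relation, of $\R^N$ with the distance
$$d_\s(x,y)=\sum_{k=1}^N|x_k-y_k|^{s_k},\qquad \s=(s_1,\dots,s_N)\in(0,1]^N.$$
It was solved by Joseph and Rajala \cite{JR}. The purpose of this note is to give a simpler proof of their result.

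\begin{theorem}[Joseph--Rajala]\label{thm:main}
Let $N\geq1$ and $\s\in(0,1]^N$. Then $(\R^N,d_\s)$ is minimal for looking down if and only if $s_1=\dots=s_N=1$.
\end{theorem}

The Euclidean case is due to Kirchheim \cite{Ki}, and we quote it, as is done in \cite{JR}. For the other cases, Joseph and Rajala use the shortcut distances that Le Donne, Li and Rajala \cite{LLR} developed for the Heisenberg group. They take the Ahlfors regularity of these distances from \cite{LLR} and prove self-similarity by rearranging itineraries. They then exclude Lipschitz maps back to $\R^N$ by a blow-up and Rademacher's theorem. More recently, Li and Schul \cite{LS} used shortcuts to construct Lipschitz maps without biLipschitz pieces on general unrectifiable spaces. As they point out, such maps do not by themselves disprove minimality.

Our strategy is as follows. Put $s=\min_k s_k$ and suppose that $s<1$. We keep from \cite{JR} the idea of changing only the factors with $s_k=s$, so as to flatten a coordinate of any map back to $\R^N$. But we replace these factors by a concrete subset of the plane, namely a self-similar curve of dimension slightly above $1$ that contains many line segments. In the resulting product $Y$, any two points are joined by about $M$ steps of size at most $M^{-t}$, where $t>s$. A $1$-Lipschitz function into $(\R,|\cdot|^s)$ varies by at most about $M^{1-t/s}$ along such a chain, and this tends to $0$. The estimate survives small displacements of the chain, so it applies directly to functions defined on a subset. No shortcut distance, differentiation, density theorem or blow-up is needed.

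The ingredients are classical, and what we add is their application to this problem. The curve is a variant of Peano's \cite{Pe}, built by Hutchinson's method \cite{Hu}. Sharp H\"older parametrizations of general connected self-similar sets with the open set condition are due to Remes \cite{Re}, and products of such curves were recently used by Badger and Palmer \cite{BP} to construct space-filling surfaces. The chain estimate is the usual reason why a snowflake contains no rectifiable curve (compare \cite{TW}), and the covering argument is modelled on the easy case of Sard's theorem. We prove everything that we use from these sources.

Section~\ref{sec:prelim} recalls the definitions. The curve is constructed in Section~\ref{sec:curve} and the space $Y$ in Section~\ref{sec:product}. Section~\ref{sec:lip} treats Lipschitz maps from subsets of $Y$ to $(\R^N,d_\s)$, and Section~\ref{sec:end} completes the proof.

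\section{Preliminaries}\label{sec:prelim}

Balls are closed, a convention that affects only constants. We write $\HH^\alpha$ for Hausdorff measure and $|E|$ for the Lebesgue measure of $E\subset\R^N$.

A complete metric space $X$ is \emph{Ahlfors $\alpha$-regular} if it carries a Borel measure $\mu$ such that, for some constant $C$,
$$C^{-1}r^\alpha\leq\mu(B(x,r))\leq Cr^\alpha$$
for all $x\in X$ and all finite $r\in(0,\diam X]$. Any such $\mu$ is comparable to $\HH^\alpha$ on Borel sets \cite[Lemma~1.2]{DS}.

\begin{definition}[BPI space]
An Ahlfors $\alpha$-regular space $(X,d)$ is a \emph{BPI space of dimension $\alpha$} if there are $C,\theta>0$ with the following property. For any two balls $B(x,r)$ and $B(x',r')$ with $0<r,r'\leq\diam X$, some closed set $A\subset B(x,r)$ with $\HH^\alpha(A)\geq\theta r^\alpha$ admits a $C$-biLipschitz embedding $(A,d/r)\to(B(x',r'),d/r')$.
\end{definition}

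\begin{definition}[Looking down]
Let $X$ and $Y$ be BPI spaces of dimension $\alpha$. The space $X$ \emph{looks down on} $Y$ if $\HH^\alpha(g(A))>0$ for some closed $A\subset X$ and some Lipschitz map $g:A\to Y$. It is \emph{minimal for looking down} if every BPI space on which it looks down also looks down on it.
\end{definition}

From now on $\alpha=\sum_k1/s_k$. The dilation $\dil_\lambda(x)=(\lambda^{1/s_1}x_1,\dots,\lambda^{1/s_N}x_N)$ multiplies $d_\s$ by $\lambda$ and Lebesgue measure by $\lambda^\alpha$. Dilations and translations carry any ball onto any other. Hence $(\R^N,d_\s)$ is a BPI space of dimension $\alpha$, on which $\HH^\alpha$ is comparable to Lebesgue measure.

The next result is used only when $\s=(1,\dots,1)$. See \cite[Lemma~4 and Theorem~7]{Ki}, or \cite[Lemma~1.1]{LS} for this formulation.

\begin{theorem}[Kirchheim]\label{thm:kirchheim}
Let $g$ be a Lipschitz map from a Borel subset $A$ of Euclidean $\R^N$ to a metric space. Then $A$ is a union of Borel sets $E_0,E_1,E_2,\dots$ such that $\HH^N(g(E_0))=0$ and $g$ is biLipschitz on $E_j$ for each $j\geq1$.
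\end{theorem}

\section{Construction of a self-similar curve}\label{sec:curve}

Fix an integer $m\geq3$. Let $v_0,\dots,v_b$ be one of the following two paths from $0$ to $m$ in the square grid $\Z+i\Z\subset\C$:
\begin{align*}
&\text{the \emph{straight} path}&&0,\ 1,\ 2,\ \dots,\ m &&(b=m),\\
&\text{the \emph{looped} path}&&0,\ 1,\ 1+i,\ 2+i,\ 2,\ 2-i,\ 1-i,\ 1,\ 2,\ 3,\ \dots,\ m&&(b=m+6).
\end{align*}
Each path covers the segment $[0,m]$ and uses no edge twice. Set $D=\log b/\log m$, and consider the similarities of ratio $1/m$
$$S_j(z)=\frac{v_j+(v_{j+1}-v_j)z}{m},\qquad 0\leq j<b.$$

Let $\Delta$ be the closed square with diagonal $[0,1]$, which has diameter $1$. The squares having an edge of the grid as a diagonal tile the plane, and $m\Delta$ is a union of such tiles. Our path stays in $m\Delta$ and repeats no edge. Therefore the squares $S_j(\Delta)$ lie in $\Delta$ and have disjoint interiors (Figure~\ref{fig:path}).

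\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0)--(2.5,2.5)--(5,0)--(2.5,-2.5)--cycle;
\foreach \x/\y in {0.5/0,1.5/0,2.5/0,3.5/0,4.5/0,1/0.5,2/0.5,1/-0.5,2/-0.5,1.5/1,1.5/-1}
 {\filldraw[fill=gray!20,draw=gray] (\x-0.5,\y)--(\x,\y+0.5)--(\x+0.5,\y)--(\x,\y-0.5)--cycle;}
\draw[very thick] (0,0)--(5,0);
\draw[very thick] (1,-1) rectangle (2,1);
\draw (0,0) node[left]{$0$};
\draw (5,0) node[right]{$1$};
\end{tikzpicture}
\caption{The looped path for $m=5$, scaled by $1/m$, and the squares $S_j(\Delta)$ inside $\Delta$.}
\label{fig:path}
\end{figure}

Given a continuous path $\gamma:[0,1]\to\Delta$ from $0$ to $1$, the concatenation of $S_0\circ\gamma,\dots,S_{b-1}\circ\gamma$ is another such path. This operation is a contraction for the uniform distance. Its fixed point $\gamma$ satisfies
$$\gamma\Big(\frac{j+x}{b}\Big)=S_j(\gamma(x)),\qquad x\in[0,1],\ 0\leq j<b.$$
We put $K=\gamma([0,1])$. The straight path gives $\gamma(x)=x$ and $D=1$. The looped path gives $D>1$, with $D\to1$ as $m\to\infty$.

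An \emph{interval of generation $n\geq0$} is one of the $b^n$ intervals $I=[a,a+b^{-n}]\subset[0,1]$ with $a\in b^{-n}\Z$. By iteration, each has a similarity $S_I$ of ratio $m^{-n}$, a composition of $n$ of the maps $S_j$, such that
$$\gamma(a+b^{-n}x)=S_I(\gamma(x)),\qquad x\in[0,1].$$
In particular $\gamma(I)=S_I(K)\subset S_I(\Delta)$. The squares $S_I(\Delta)$ of a given generation have disjoint interiors.

\begin{lemma}\label{lem:curve}
The curve has the following properties.
\begin{enumerate}
\item $|\gamma(x)-\gamma(x')|\leq2m|x-x'|^{1/D}$ for all $x,x'\in[0,1]$.
\item A disc of radius $m^{1-n}$ meets $\gamma(I)$ for at most $2\pi(m+1)^2$ intervals $I$ of generation $n$.
\item Any two points of $K$ are joined by a path in $K$ of Euclidean length at most $9$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $b^{-n-1}<|x-x'|\leq b^{-n}$, then $x$ and $x'$ lie in equal or adjacent intervals of generation $n$. Thus $|\gamma(x)-\gamma(x')|\leq2m^{-n}\leq2m|x-x'|^{1/D}$.

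(2) The corresponding squares $S_I(\Delta)$ have area $m^{-2n}/2$, have disjoint interiors, and lie in a disc of radius $(m+1)m^{-n}$.

(3) The segments $S_j([0,1])$ cover $[0,1]$, hence so do the segments $S_I([0,1])$ of any generation $n$. These have length $m^{-n}$ and endpoints in the closed set $K$, so $[0,1]\subset K$. It follows that $K$ contains every segment $S_I([0,1])$, which joins the images under $\gamma$ of the endpoints of $I$.

Given $x\in[0,1]$, choose nested intervals of generations $n=0,1,2,\dots$ containing $x$, with left endpoints $a_n$. Then $\gamma(a_{n-1})$ is joined to $\gamma(a_n)$ by at most $b$ segments of generation $n$. Concatenating, we join $0$ to $\gamma(x)$ within $K$ by a path of length at most $\sum_{n\geq1}bm^{-n}=b/(m-1)\leq9/2$.
\end{proof}

\section{A product of curves is a BPI space}\label{sec:product}

In this section and the next we assume, after permuting coordinates, that $s=s_1=\min_ks_k<1$. Fix $m\geq3$ so large that $s\log(m+6)\leq\log m$. The letter $C$ denotes positive constants that depend only on $\s$ and $m$.

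For each $k$, let $b_k,D_k,\gamma_k,K_k$ come from the looped path if $s_k=s$, and from the straight path if $s_k>s$. In both cases the exponent $t_k=s_kD_k$ satisfies $s<t_k\leq1$. Define
$$Y=K_1\times\dots\times K_N,\qquad\rho(z,w)=\max_k|z_k-w_k|^{t_k},\qquad t=\min_kt_k>s.$$
Then $(Y,\rho)$ is a compact metric space of diameter $1$. By Lemma~\ref{lem:curve}(1),
$$\Phi:([0,1]^N,d_\s)\to(Y,\rho),\qquad\Phi(x)=(\gamma_1(x_1),\dots,\gamma_N(x_N)),$$
is a Lipschitz surjection. Let $\mu(E)=|\Phi^{-1}(E)|$, a Borel probability measure on $Y$.

For $0<r\leq1$, define integers $n_k\geq0$ by the equivalent conditions
$$b_k^{-n_k}\leq r^{1/s_k}<b_k^{1-n_k},\qquad m^{-n_k}\leq r^{1/t_k}<m^{1-n_k}.$$
An \emph{$r$-box} is a product $Q=I_1\times\dots\times I_N$, where $I_k$ is an interval of generation $n_k$ for the curve $\gamma_k$. Its image $\Phi(Q)$ is an \emph{$r$-cell}, and cells are counted by their boxes. The $r$-cells cover $Y$, and we need three facts about them.
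\begin{itemize}
\item[(a)] \emph{Each $r$-box has volume between $C^{-1}r^\alpha$ and $r^\alpha$, so there are at most $Cr^{-\alpha}$ $r$-cells.} This follows from the first condition on $n_k$, since the $r$-boxes tile $[0,1]^N$.
\item[(b)] \emph{The map $S_Q=S_{I_1}\times\dots\times S_{I_N}$ sends $Y$ onto $\Phi(Q)$, and
$$m^{-1}r\,\rho(z,w)\leq\rho(S_Qz,S_Qw)\leq r\,\rho(z,w).$$
In particular, $r$-cells have diameter at most $r$.} Indeed, $S_{I_k}$ multiplies $|z_k-w_k|^{t_k}$ by $m^{-n_kt_k}\in[r/m,r]$.
\item[(c)] \emph{A ball of radius $r$ meets at most $C$ $r$-cells.} Indeed, its $k$-th projection lies in a disc of radius $r^{1/t_k}<m^{1-n_k}$, to which Lemma~\ref{lem:curve}(2) applies.
\end{itemize}

\begin{proposition}\label{prop:bpi}
The space $(Y,\rho)$ is a BPI space of dimension $\alpha$, and $\mu$ is Ahlfors $\alpha$-regular.
\end{proposition}

\begin{proof}
Let $y\in Y$ and $0<r\leq1$. By (b), the ball $B(y,r)$ contains an $r$-cell $P=\Phi(Q)$. By (c), its preimage under $\Phi$ is covered by at most $C$ $r$-boxes. So (a) gives
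$$C^{-1}r^\alpha\leq\mu(P)\leq\mu(B(y,r))\leq Cr^\alpha.$$
This proves regularity, and shows that the closed set $P$ has $\HH^\alpha(P)\geq C^{-1}r^\alpha$. A second ball $B(y',r')$, with $0<r'\leq1$, contains an $r'$-cell $\Phi(Q')$. By (b), the map $S_{Q'}\circ S_Q^{-1}$ is an $m$-biLipschitz embedding of $(P,\rho/r)$ into $(B(y',r'),\rho/r')$.
\end{proof}

\section{Lipschitz maps from $(Y,\rho)$ to $(\R^N,d_\s)$}\label{sec:lip}

\begin{proposition}\label{prop:null}
If $A\subset Y$ is closed and $g:(A,\rho)\to(\R^N,d_\s)$ is Lipschitz, then $|g(A)|=0$.
\end{proposition}

\begin{proof}
We may assume that $A\neq\varnothing$ and, after composing with a dilation, that $g$ is $1$-Lipschitz. Its coordinates then satisfy
\begin{equation}\label{eq:coord}
|g_k(z)-g_k(w)|\leq\rho(z,w)^{1/s_k},\qquad z,w\in A.
\end{equation}
Fix an integer $M\geq1$ and a radius $r\in(0,1]$, and put $\delta=M^{-t}$. For every $r$-cell $P$, the set $g(A\cap P)$ lies in a product of intervals of lengths $r^{1/s_1},\dots,r^{1/s_N}$, whose volume is $r^\alpha$. Among the $r$-cells that meet $A$, call $P$ \emph{good} if $\dist(y,A)\leq\delta r$ for all $y\in P$, and \emph{bad} otherwise.

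\smallskip
\emph{Good cells have small images.} Apply Lemma~\ref{lem:curve}(3) in each coordinate and cut each path into $9M$ arcs of equal length. This joins any two points of $Y$ by a chain of $9M$ steps, each of $\rho$-length at most $\max_kM^{-t_k}=\delta$. By (b), any two points of an $r$-cell $P$ are therefore joined within $P$ by $9M$ steps of length at most $\delta r$.

Suppose that $P$ is good and $z,w\in A\cap P$. Move each intermediate point of such a chain from $z$ to $w$ to a nearest point of $A$. The new chain lies in $A$ and has steps of length at most $3\delta r$, so \eqref{eq:coord} yields
$$|g_1(z)-g_1(w)|\leq9M(3\delta r)^{1/s}\leq CM^{1-t/s}\,r^{1/s_1}.$$
Using this bound for the first of the $N$ intervals, we get $|g(A\cap P)|\leq CM^{1-t/s}r^\alpha$. By (a), the good cells contribute at most $CM^{1-t/s}$ to $|g(A)|$.

\smallskip
\emph{Bad cells are few.} Each bad cell $P$ contains a point $y_P$ with $\delta r<\dist(y_P,A)\leq r$. The ball $B(y_P,\delta r)$ has $\mu$-measure at least $C^{-1}(\delta r)^\alpha$ and lies in
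$$U_r=\{y\in Y:\ 0<\dist(y,A)\leq2r\}.$$
If $y\in B(y_P,\delta r)$, then $P$ meets $B(y,r)$. So by (c), no point belongs to more than $C$ of these balls. Hence there are at most $C(\delta r)^{-\alpha}\mu(U_r)$ bad cells, and they contribute at most $C\delta^{-\alpha}\mu(U_r)$ to $|g(A)|$.

\smallskip
Adding the two contributions gives
$$|g(A)|\leq CM^{1-t/s}+CM^{t\alpha}\mu(U_r).$$
As $r\to0$, the sets $U_r$ decrease to the empty set, so $\mu(U_r)\to0$. Thus $|g(A)|\leq CM^{1-t/s}$ for every $M$. Since $t>s$, we conclude that $|g(A)|=0$.
\end{proof}

\section{$(\R^N,d_\s)$ is minimal only in the Euclidean case}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some $s_k<1$. By Proposition~\ref{prop:bpi}, $Y$ is a BPI space of dimension $\alpha$, and in particular $\HH^\alpha(Y)>0$. The Lipschitz surjection $\Phi:[0,1]^N\to Y$ shows that $(\R^N,d_\s)$ looks down on $Y$. By Proposition~\ref{prop:null} and the comparability of $\HH^\alpha$ with Lebesgue measure, $Y$ does not look down on $(\R^N,d_\s)$. Hence $(\R^N,d_\s)$ is not minimal.

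Suppose now that every $s_k=1$, so that $d_\s$ is biLipschitz equivalent to the Euclidean distance. Let $Z$ be a BPI space of dimension $N$, and let $g:A\to Z$ be Lipschitz, with $A\subset\R^N$ closed and $\HH^N(g(A))>0$. In Theorem~\ref{thm:kirchheim}, some $E_j$ with $j\geq1$ must have positive measure, so it contains a compact set $E$ with $|E|>0$. The inverse of $g|_E$ is a Lipschitz map from the closed set $g(E)\subset Z$ onto $E$. Hence $Z$ looks down on $(\R^N,d_\s)$, which is therefore minimal.
\end{proof}

\end{document}
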